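\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gp}{{\rm gp}}
\newcommand{\la}{\longrightarrow}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{defiABC}[thmABC]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{subsection}

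\title{Monoids which preserve coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- We determine the commutative cancellative monoids $M$ for which the monoid algebra $R[M]$ is coherent whenever the ring $R$ is stably coherent. They are the monoids in which the ideal $M\cap(Z+M)$ is finitely generated for every subset $Z$ of a finitely generated subgroup of $M^\gp$, and the property can be tested on polynomial rings over valuation rings. This contains the known cases of groups, finitely generated monoids, and flat unions of these, and it applies to monoids which are not such unions. For a saturated monoid, the criterion says that intersections of two principal ideals are finitely generated and that all valuative localisations have rational rank at most one.
\end{quotation}

\setcounter{tocdepth}{2}
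{\small\tableofcontents}

\section{Introduction}

Coherence is the finiteness condition under which finitely presented modules form an abelian category, and it is the usual replacement for the noetherian hypothesis when the latter is not available. Monoid algebras are a basic instance. For a non-zero ring $R$, the algebra $R[M]$ of a commutative monoid is noetherian exactly when $R$ is noetherian and $M$ is finitely generated \cite[\S 7]{Gilmer}. Monoids which are not finitely generated occur in the study of infinite root stacks \cite{TV}, of perfections of toric rings \cite{Asgharzadeh}, and of modules with real parameters \cite{Miller}.

However, there has been no comparable description of the monoids which are compatible with coherence. Already for $M=\bN$, the ring $R[M]$ need not be coherent when $R$ is \cite{Soublin}. One therefore assumes that $R$ is \emph{stably coherent}, which means that $R[X_1,\ldots,X_n]$ is coherent for every $n\geq 0$. Noetherian rings and valuation rings have this property.

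\begin{defiABC}
A monoid $M$ {\bf preserves coherence} if $R[M]$ is coherent (and hence stably coherent) for every stably coherent ring $R$.
\end{defiABC}

Finitely generated monoids preserve coherence, since their algebras are finitely presented. So do abelian groups, by the work of Glaz on group rings (\cite{Glaz87}, see also the survey \cite{GS}). More generally, so does every directed union of finitely generated monoids whose algebras are flat over one another \cite[Theorem~2.3.3]{Glaz}. In the other direction, there is an evident necessary condition: $M$ has to be \emph{finitely aligned}, that is, the intersection of two principal ideals has to be finitely generated. Over a field, this says that the finitely generated monomial ideals are finitely presented. It says nothing about the other ideals, and passing from graded to ungraded coherence requires additional input, such as the finiteness of Gr\"obner bases used by Nagpal and Snowden \cite{NS}.

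We shall see that the sufficient condition above is not necessary (Example~\ref{ex:notflat}) and that the necessary one is not sufficient (Example~\ref{ex:valuative}). The purpose of this paper is to find the exact condition, for all cancellative monoids. We impose no hypothesis on normality, rank, or torsion.

\begin{thmABC}[Theorem~\ref{thm:main}] \label{thmB}
Let $M$ be a commutative cancellative monoid. The following are equivalent:
\begin{enumerate}[(a)]
\item The monoid $M$ preserves coherence.
\item The ring $V[M]$ is stably coherent for every valuation ring $V$ with finitely generated value group.
\item For every subset $Z$ of a finitely generated subgroup of $M^\gp$, the ideal $M\cap(Z+M)$ of $M$ is finitely generated.
\end{enumerate}
\end{thmABC}

\noindent
For finite sets $Z$, condition (c) is finite alignment. For arbitrary subsets $Z\subseteq M^\gp$, it would be the ascending chain condition on ideals.

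For saturated (that is, normal) monoids, the criterion can be expressed through valuations, and it can be tested on a single ring.

\begin{thmABC}[Theorem~\ref{thm:saturated}] \label{thmC}
Let $M$ be a saturated monoid. The following are equivalent:
\begin{enumerate}[(a)]
\item The monoid $M$ preserves coherence.
\item The ring $R[M\times M]$ is coherent for some non-zero ring $R$.
\item The monoid $M$ is finitely aligned, and every valuative localisation of $M$ has rational rank at most one.
\end{enumerate}
\end{thmABC}

One can also fix the ring $R$ and ask for which $M$ the algebra $R[M]$ is coherent. We do not answer this finer question in general, and we do not treat non-cancellative monoids. Theorem~\ref{thmB} does answer it for two much studied classes, which include all submonoids of $\bQ$.

\begin{thmABC}[Corollary~\ref{cor:fixed}]
Let $R$ be a non-zero stably coherent ring, for example a field, and let $M$ be a Krull monoid or a cancellative monoid of rank one. Then $R[M]$ is coherent if and only if $M$ is finitely aligned.
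\end{thmABC}

Let us describe the proof of Theorem~\ref{thmB}. A linear equation over $R[M]$ involves only a finitely generated subgroup $H\subseteq M^\gp$, and it splits into one equation for each \emph{fibre} $(M-g)\cap H$. The problem is to control all fibres at once. In \S\ref{s:test} we introduce \emph{test sets}: finite sets of moves which allow one to decrease any linear form on any fibre. In \S\ref{s:valuation} we construct test sets from coherence over valuation rings, using one valuation ring for each total order on $H$. The main step is in \S\ref{s:approx}. There we show that test sets and finite alignment together force the fibres to be periodic in a uniform way. As a result, all fibres are approximated by slices of finitely many finitely generated sets over one monoid $\bZ^r\times\bN^m$, to which the stable coherence of $R$ applies. The final \S\ref{s:examples} treats saturated monoids and gives examples.

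Several of the tools are borrowed. Test sets, and the Lawrence lifting used in \S\ref{ss:valuative}, come from the theory of toric ideals \cite[Chapters 5 and 7]{Sturmfels}, and lattice ideals twisted by a character are studied in \cite{ES}. The compactness argument in Lemma~\ref{lem:compact} is the one by which Sikora \cite{Sikora} obtains universal Gr\"obner bases. For finitely generated monoids, the chain condition in Theorem~\ref{thm:main}(d) follows from Maclagan's theorem \cite{Maclagan}. We also use the technique of first finding a finite presentation up to a closure operation, and then removing the closure over a valuative base. Achinger, H\"ubner, Lara, and Stix \cite[\S\S 2.2, 2.5]{AHLS} develop it for the saturation of monoids; in \S\ref{s:valuation} the closure is the removal of torsion. Finally, the obstruction in Theorem~\ref{thmC} is close to the one in Yengui's example of an ideal over a valuation ring with no finite Gr\"obner basis for an irrational order \cite{Yengui}.

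\subsection{Notation and conventions}

\begin{itemize}
\item Rings are commutative and unital, and $\bN=\{0,1,2,\ldots\}$.
\item Monoids are commutative, written additively, and cancellative unless we say otherwise. Throughout, $M$ is a monoid, $G=M^\gp$ is its group of differences, and $M^\times$ is its group of units. The \emph{rank} of $M$ is $\dim_\bQ G\otimes\bQ$.
\item We write $x^g$ for the monomial with exponent $g$, and $R[X]$ for the free $R$-module on a set $X$ of exponents. The \emph{support} of an element of $R[X]^n$ is the set of exponents which occur in at least one coordinate.
\item A subset $X\subseteq G$ with $X+M\subseteq X$ is \emph{finitely generated} if $X=Y+M$ for a finite set $Y$. It is an \emph{ideal} if $X\subseteq M$. The empty ideal is allowed.
\item For $h\in\bZ^r$, we write $h=h^+-h^-$ with $h^+,h^-\in\bN^r$ of disjoint support. Inequalities between vectors are taken coordinatewise. We write $s\sqsubseteq h$ if $-h^-\leq s\leq h^+$, and we set $B_n=\{-n,\ldots,n\}^r$.
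\item Total orders on groups are translation invariant.
\end{itemize}

\section{Fibres and test sets}
\label{s:test}

In this section we set up the two combinatorial conditions on which the proof rests, finite alignment and the existence of test sets.

\subsection{Preliminaries on coherence}

A ring is {\bf coherent} if its finitely generated ideals are finitely presented. We use the following standard facts \cite[Chapter~2 and \S 7.3]{Glaz}. Over a coherent ring, the kernel of a map between finitely presented modules is finitely generated. In particular, $(\fa:t)$ is finitely generated for every finitely generated ideal $\fa$ and every element $t$. Localisations of coherent rings are coherent, and valuation rings are stably coherent.

We also use Dickson's lemma (every sequence in $\bN^n$ has an infinite non-decreasing subsequence, so ideals in finitely generated monoids are finitely generated) and Gordan's lemma (the lattice points of a rational polyhedral cone form a finitely generated monoid).

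For $h\in G$ and for a non-empty finite set $S\subseteq G$, we put
\[
I_h=\{g\in M : g+h\in M\},\qquad (M:S)=\{g\in G : g+S\subseteq M\}.
\]
The ideal $I_h$ is non-empty, and we have
\begin{equation} \label{eq:ideals}
(a+M)\cap(b+M)=a+I_{a-b},\qquad M\cap(Z+M)=\bigcup_{z\in Z}I_{-z}.
\end{equation}

\begin{defi}
The monoid $M$ is {\bf finitely aligned} if $I_h$ is finitely generated for every $h\in G$.
\end{defi}

\begin{lem} \label{lem:aligned}
\leavevmode
\begin{enumerate}[(1)]
\item If $M$ is finitely aligned, then $(M:S)$ is finitely generated for every non-empty finite $S\subseteq G$.
\item If $R[M]$ is coherent for some non-zero ring $R$, then $M$ is finitely aligned.
\end{enumerate}
\end{lem}

\begin{proof}
(1): By \eqref{eq:ideals}, the intersection of two finitely generated subsets of $G$ is finitely generated. Now use $(M:S)=\bigcap_{s\in S}(-s+M)$.

(2): Write $h=b-a$ with $a,b\in M$. Then $(x^a:x^b)=R[I_h]$. This ideal has a finite set of generators, and their supports generate $I_h$.
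\end{proof}

\subsection{Test sets}

By a {\bf lattice over $G$} we mean a homomorphism $\psi\colon H=\bZ^r\to G$, not necessarily injective. For $g\in G$ and $h\in H$, we abbreviate $g+\psi(h)$ to $g+h$, and we use $I_h$ and $(M:S)$ for $h\in H$ and $S\subseteq H$ accordingly. The {\bf fibres} of $\psi$ are the sets
\[
C_g=\{h\in H : g+h\in M\}\qquad (g\in G).
\]
A translate of a fibre is a fibre, since $C_g-p=C_{g+p}$.

\begin{defi}
Let $\psi\colon H\to G$ be a lattice over $G$ and let $\cT\subseteq H$ be a finite set.
\begin{enumerate}[(1)]
\item We call $\cT$ a {\bf test set} if the following holds for every fibre $C$, all $p,q\in C$, and every linear form $\varphi\colon H\to\bZ$ with $\varphi(q)<\varphi(p)$: there is an $s\in\cT$ such that
\[
s\sqsubseteq q-p,\qquad \varphi(s)<0,\qquad p+s\in C.
\]
\item Let $\prec$ be a total order on $H$. We call $\cT$ a {\bf $\prec$-test set} if all its elements are $\prec 0$, and if for every fibre $C$ and all $p,q\in C$ with $q\prec p$ there is an $s\in\cT$ with $s\sqsubseteq q-p$ and $p+s\in C$.
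\end{enumerate}
We say that $M$ {\bf has test sets} if every lattice over $G$ admits a test set.
\end{defi}

The next lemma allows us to work with one order at a time.

\begin{lem} \label{lem:compact}
If a lattice $\psi\colon H\to G$ admits a $\prec$-test set for every total order $\prec$ on $H$, then it admits a test set.
\end{lem}

\begin{proof}
Let $\cT_\prec$ be a $\prec$-test set, and let $U_\prec$ be the set of total orders $\prec'$ for which all elements of $\cT_\prec$ are negative. We claim that $\cT_\prec$ is a $\prec'$-test set for each such order. Let $q\prec' p$ be points of a fibre $C$. Consider the finite set
\[
F=C\cap\{p+u : u\sqsubseteq q-p\}
\]
and let $m$ be its $\prec$-smallest element. For every $p'\in F$ other than $m$, there is an $s\in\cT_\prec$ with $s\sqsubseteq m-p'$ and $p'+s\in C$. The point $p'+s$ lies coordinatewise between $p'$ and $m$, so it belongs to $F$. As $s\prec'0$, the point $p'$ is not $\prec'$-smallest in $F$. Hence $m$ is also the $\prec'$-smallest element, and $p\neq m$. Taking $p'=p$ proves the claim.

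We identify a total order with its set of negative elements. The total orders then form a closed subspace of $\{0,1\}^H$, and $U_\prec$ is an open neighbourhood of $\prec$ in it. By compactness, finitely many $U_\prec$ cover this space. Let $\cT$ be the union of the corresponding sets $\cT_\prec$.

Let now $C,p,q,\varphi$ be as in the definition of a test set. Choose signs $\varepsilon_i=\pm1$ with $\varepsilon_i(q_i-p_i)\geq0$, and order $H$ lexicographically by $u\mapsto(\varphi(u),\varepsilon_1u_1,\ldots,\varepsilon_ru_r)$. Then $q\prec p$, so there is an $s\in\cT$ with $s\prec0$, $s\sqsubseteq q-p$, and $p+s\in C$. Since $\varepsilon_is_i\geq0$ for all $i$, the inequality $s\prec0$ forces $\varphi(s)<0$.
\end{proof}

\begin{prop} \label{prop:ideals-to-test}
Suppose that $M\cap(Z+M)$ is finitely generated for every subset $Z$ of a finitely generated subgroup of $G$. Then $M$ is finitely aligned and has test sets.
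\end{prop}

\begin{proof}
Finite alignment is the case where $Z$ has one element. Suppose that some lattice $\psi\colon H\to G$ has no $\prec$-test set for some order $\prec$. Then for each $j\geq1$ there exist $h_j\prec0$ and $g_j\in I_{h_j}$ such that
\[
g_j\notin I_s\qquad\text{for all } s\in B_j \text{ with } s\prec0 \text{ and } s\sqsubseteq h_j.
\]
This property passes to subsequences, so by Dickson's lemma we may assume that $h_i\sqsubseteq h_j$ for $i<j$. By \eqref{eq:ideals} the ideal $\bigcup_jI_{h_j}$ is finitely generated, and hence equal to $I_{h_1}\cup\cdots\cup I_{h_n}$ for some $n$. Choose $j>n$ with $h_1,\ldots,h_n\in B_j$. Then $g_j\in I_{h_i}$ for some $i\leq n$, a contradiction. We conclude by Lemma~\ref{lem:compact}.
\end{proof}

\section{Test sets and valuation theory}
\label{s:valuation}

In this section we obtain test sets from coherence. The ideals which encode them are finitely generated up to torsion. Over a suitable valuation ring, a single element kills all of this torsion, and coherence then shows that the ideals themselves are finitely generated.

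\subsection{Binomial ideals over a valuation ring}

Let $N$ be a monoid, $L\subseteq N^\gp$ a subgroup, $V$ a valuation ring with fraction field $K$, and $c\colon L\to K^\times$ a homomorphism. A {\bf $c$-binomial} is an element of $V[N]$ of the form
\[
x^g-c(g-g')\,x^{g'},\qquad g,g'\in N,\quad g-g'\in L,\quad c(g-g')\in V.
\]
We denote by $\fb_c$ the ideal generated by all $c$-binomials.

\begin{lem} \label{lem:binomial}
Suppose that $V[N]$ is coherent. Let $\fa\subseteq\fb_c$ be a finitely generated ideal, and let $\pi,t\in V$ be non-zero elements such that $t$ is divisible by every power of $\pi$. If all $c$-binomials vanish in $(V[N]/\fa)[1/\pi]$, then $\fb_c$ is generated by finitely many $c$-binomials.
\end{lem}

\begin{proof}
We first check that $\fb_c$ is the kernel of
\[
V[N]\la K[N^\gp]/(x^l-c(l) : l\in L).
\]
It is clearly contained in the kernel. Among finitely many elements of $N$ in one coset of $L$, there is one, say $g'$, with $c(g-g')\in V$ for all the others $g$, because $V$ is a valuation ring. Hence every element of $V[N]$ is congruent modulo $\fb_c$ to one with at most one term in each coset. Such an element maps to zero only if it is zero, as any set of coset representatives gives a $K$-basis of the target.

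In particular, $V[N]/\fb_c$ is torsion-free over $V$. By assumption, each $c$-binomial is multiplied into $\fa$ by a power of $\pi$, and hence by $t$. Therefore $\fb_c=(\fa:t)$, which is finitely generated. Finitely many of the given generators then suffice.
\end{proof}

\subsection{The valuative criterion}
\label{ss:valuative}

Recall that every totally ordered abelian group is the value group of a valuation ring, for example of a ring of Hahn series.

\begin{prop} \label{prop:valuative}
Suppose that $V[M]$ is stably coherent for every valuation ring $V$ with finitely generated value group. Then $M$ is finitely aligned and has test sets.
\end{prop}

\begin{proof}
Finite alignment follows from Lemma~\ref{lem:aligned}. Let $\psi\colon H=\bZ^r\to G$ be a lattice, where we may assume $r\geq1$. Set $N=M\times\bN^r\times\bN^r$, so that $V[N]$ is coherent for all $V$ as in the statement. We regard $H$ as a subgroup of $N^\gp$ via the Lawrence lifting
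\[
h\longmapsto(\psi(h),h,-h).
\]
Let $\deg\colon N^\gp\to\bZ$ be the sum of the last $2r$ coordinates. It is non-negative on $N$ and zero on $H$.

\medskip
\noindent\emph{Step 1: The congruence $\{(g,g') : g-g'\in H\}$ on $N$ is generated by finitely many pairs $(a_i,b_i)$.}
\smallskip

Let $e_1,\ldots,e_r$ be the standard basis of $H$, and choose $w\in N$ with $\deg w>0$ and $w+e_i\in N$ for all $i$. Let $V$ have value group $\bZ^2$ with the lexicographic order, and let $\pi,t\in V$ have values $(0,1)$ and $(1,0)$. Put
\[
L=H\oplus\bZ w,\qquad c(h+nw)=\pi^n,\qquad \fa=(x^w-\pi,\ x^{w+e_1}-x^w,\ \ldots,\ x^{w+e_r}-x^w).
\]
The ring $(V[N]/\fa)[1/\pi]$ is a quotient of $V[1/\pi][N+\bZ w]$ in which $x^w=\pi$ and $x^{e_i}=1$. If $g-g'=h+nw$, then $g+h^-=g'+h^++nw$, so that $x^g=\pi^nx^{g'}$ in this ring. Thus Lemma~\ref{lem:binomial} applies. Modulo $x^w-\pi$, a $c$-binomial $x^g-\pi^nx^{g'}$ (where $n\geq0$) equals $x^g-x^{g'+nw}$. We conclude that
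\[
\fb_c=(x^w-\pi,\ x^{b_1}-x^{a_1},\ \ldots,\ x^{b_m}-x^{a_m})\qquad\text{with } b_i-a_i\in H.
\]

Let $Q$ be the quotient of $N$ by the congruence generated by the pairs $(a_i,b_i)$. We do not know yet that $Q$ is cancellative, but $V[Q]$ is free over $V$ and graded by $\deg$. Let $g,g'\in N$ with $g-g'\in H$, and let $e$ be the image of $x^g-x^{g'}$ in $V[Q]$. It is homogeneous, and $e=(x^w-\pi)f$ for some $f\in V[Q]$. If $e\neq0$, then comparing components of lowest degree shows that $e$ is divisible by $\pi$. This is impossible, as its non-zero coefficients are $\pm1$. Hence $g$ and $g'$ have the same image in $Q$.

\medskip
\noindent\emph{Step 2: For every total order $\prec$ on $H$, there is a $\prec$-test set.}
\smallskip

This time let $V$ have value group $\bZ\times(H,\prec)$, ordered lexicographically. Choose $t\in V$ of value $(1,0)$, and a homomorphism $c\colon H\to K^\times$ such that $c(h)$ has value $(0,h)$. After exchanging $a_i$ and $b_i$ where necessary, we have $b_i-a_i\succeq0$. Put
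\[
\fa=\big(x^{b_i}-c(b_i-a_i)x^{a_i} : 1\leq i\leq m\big),\qquad \pi=\prod_{i=1}^m c(b_i-a_i).
\]
Every power of $\pi$ divides $t$. If $g,g'\in N$ and $g-g'\in H$, then by Step~1 they are joined by a chain whose links are of the form $\{u+a_i,u+b_i\}$ with $u\in N$. Following the chain, we obtain $x^g=c(g-g')x^{g'}$ in $(V[N]/\fa)[1/\pi]$. By Lemma~\ref{lem:binomial}, the ideal $\fb_c$ is generated by finitely many binomials
\[
x^{u_j}-c(-s_j)\,x^{u_j+s_j},\qquad u_j,\,u_j+s_j\in N,\quad s_j\prec0.
\]
We claim that the $s_j$ form a $\prec$-test set.

Let $q\prec p$ be points of a fibre $C_g$, and set $h=q-p$ and $u=(g+\psi(p),h^-,h^+)$. Both $u$ and $u+h=(g+\psi(q),h^+,h^-)$ lie in $N$, so $x^u-c(-h)x^{u+h}\in\fb_c$. The elements $c(-h)$ and $c(-s_j)$ belong to the maximal ideal of $V$. Reducing modulo this ideal, we find that $x^u$ lies in the monomial ideal generated by the $x^{u_j}$. Hence $u\in u_j+N$ for some $j$, and so $u+s_j\in N$. This says precisely that $p+s_j\in C_g$ and $s_j\sqsubseteq h$.

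\medskip
The proposition now follows from Lemma~\ref{lem:compact}.
\end{proof}

\begin{rmk}
The proof only needs valuation rings whose value groups contain the ordered groups named in the two steps. In particular, their characteristic and residue field can be prescribed.
\end{rmk}

\section{Approximation by finitely generated monoids}
\label{s:approx}

We now go from combinatorics back to algebra. In \S\ref{ss:periodic} and \S\ref{ss:slices} we assume that $M$ is finitely aligned and has test sets, and we fix a lattice $\psi\colon H=\bZ^r\to G$ together with a test set $\cT$. All constants below may depend on these data, but they do not depend on the fibre.

\subsection{Periodicity of fibres}
\label{ss:periodic}

We first show that if an element $y$ divides one point of a fibre, then it divides a point close to any other given point.

\begin{lem} \label{lem:recurrence}
For every $y\in G$ there is an $m\geq0$ with the following property. If $g-y\in M$ and $q\in C_g$, then $C_{g-y}$ meets $q+B_m$.
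\end{lem}

\begin{proof}
Consider the lattice $H\times\bZ\to G$, $(u,e)\mapsto\psi(u)+ey$, and choose $m$ such that it has a test set contained in $B_m\times\bZ$. Its fibre at $g-y$ contains $(q,1)$ and $(0,0)$. Applying the definition of a test set to the linear form $(u,e)\mapsto e$, we obtain $(u,e)\sqsubseteq(-q,-1)$ with $u\in B_m$ and $e<0$ such that $(q+u,1+e)$ lies in this fibre. Then $e=-1$, and $q+u\in C_{g-y}$.
\end{proof}

For a point $p$ of a fibre $C$ and for $n\geq0$, we define the set of {\bf local periods}
\[
\cT_n(C,p)=\big\{s\in\cT : (C\cap(p+B_n))+s\subseteq C\big\}.
\]
The following lemma is where finite alignment enters. Its point is that the finite set $\cT$ stays the same however large $n$ is.

\begin{lem} \label{lem:local-periods}
Let $n\geq0$ and let $\varphi\colon H\to\bZ$ be a linear form. There is a $\rho\geq1$ with the following property. If $p,q$ are points of a fibre $C$ and $\varphi(q)\leq\varphi(p)-\rho$, then $\varphi(s)<0$ for some $s\in\cT_n(C,p)$.
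\end{lem}

\begin{proof}
For each subset $S\subseteq B_n$ containing $0$, choose a finite generating set $Y_S$ of $(M:S)$, using Lemma~\ref{lem:aligned}. Let $m$ satisfy the conclusion of Lemma~\ref{lem:recurrence} for the finitely many elements of $\bigcup_SY_S$, and let $\rho$ be larger than the maximum of $\varphi$ on $B_m$.

After a translation, we may assume that $p=0$. Write $C=C_g$ and $S=C\cap B_n$. Then $g\in(M:S)$, so $g-y\in M$ for some $y\in Y_S$. The fibre $C_{g-y}$ contains $0$, and it contains a point $q'\in q+B_m$, for which $\varphi(q')<0$. Since $\cT$ is a test set, there is an $s\in\cT\cap C_{g-y}$ with $\varphi(s)<0$. Now
\[
g+s+S=(g-y+s)+(y+S)\subseteq M,
\]
which means that $S+s\subseteq C$.
\end{proof}

\begin{prop}[Uniform periodicity] \label{prop:periodic}
There exist a finite set $\Phi$ of linear forms $H\to\bZ$ and integers $D,\rho\geq1$ with the following property. Let $C$ be a fibre, $p\in C$, and $h\in p+DH$. Suppose that for every $\varphi\in\Phi$ with $\varphi(h)<\varphi(p)$ there is a $q\in C$ with $\varphi(q)\leq\varphi(h)-\rho$. Then $h\in C$.
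\end{prop}

\begin{proof}
We choose the data in the following order.
\begin{enumerate}[(1)]
\item Each subset $\cT'\subseteq\cT$ spans a rational polyhedral cone, which is zero if $\cT'$ is empty. Let $\Phi$ be a finite set of linear forms such that each of these cones is defined by inequalities $\varphi\geq0$ with $\varphi\in\Phi$.
\item For $\Psi\subseteq\Phi$, the monoid
\[
H_\Psi=\{d\in H : \varphi(d)\leq0 \text{ for } \varphi\in\Psi,\ \ \varphi(d)\geq0\text{ for }\varphi\in\Phi\setminus\Psi\}
\]
is finitely generated by Gordan's lemma. Let $\cD$ be a finite set which contains generators of each $H_\Psi$.
\item Choose $D,\ell\geq1$ such that, whenever $d\in\cD$ lies in the cone spanned by a subset $\cT'\subseteq\cT$, the element $Dd$ is a sum of at most $\ell$ elements of $\cT'$, with repetitions allowed.
\item Choose $n$ such that $B_n$ contains all sums of at most $\ell$ elements of $\cT$. Let $\rho$ satisfy the conclusion of Lemma~\ref{lem:local-periods} for this $n$ and for all $\varphi\in\Phi$.
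\end{enumerate}

Let $C,p,h$ be as in the statement, and let $\Psi=\{\varphi\in\Phi : \varphi(h)<\varphi(p)\}$. We can write $h-p=D(d_1+\cdots+d_k)$ with $d_j\in\cD\cap H_\Psi$. We prove by induction that the points $p_j=p+D(d_1+\cdots+d_j)$ lie in $C$.

Suppose that $p_{j-1}\in C$, and let $\cT'=\cT_n(C,p_{j-1})$. Let $\varphi\in\Phi$ satisfy $\varphi(d_j)<0$. Then $\varphi\in\Psi$, so $\varphi(d_i)\leq0$ for all $i$, and there is a $q\in C$ with
\[
\varphi(q)\leq\varphi(h)-\rho\leq\varphi(p_{j-1})-\rho.
\]
By Lemma~\ref{lem:local-periods}, the form $\varphi$ is negative on some element of $\cT'$. In other words, every $\varphi\in\Phi$ which is non-negative on $\cT'$ is non-negative on $d_j$. By (1), the element $d_j$ lies in the cone spanned by $\cT'$, and by (3) we have $Dd_j=s_1+\cdots+s_l$ with $s_i\in\cT'$ and $l\leq\ell$. By (4) and the definition of a local period, the points $p_{j-1}+s_1+\cdots+s_i$ lie in $C\cap(p_{j-1}+B_n)$ for $i=1,\ldots,l$ in turn. Thus $p_j\in C$.
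\end{proof}

\subsection{Approximation of fibres and of syzygies}
\label{ss:slices}

We fix $\Phi$, $D$, and $\rho$ as in Proposition~\ref{prop:periodic}, and regard $\Phi$ as a homomorphism $H\to\bZ^\Phi$. Consider the monoid
\[
P=\{(h,b)\in DH\times\bZ^\Phi : \Phi(h)+b\geq0\}\ \simeq\ \bZ^r\times\bN^\Phi
\]
and the finite set
\[
E=\{(h,b)\in\{0,\ldots,D-1\}^r\times\bZ^\Phi : 0\leq\Phi(h)+b\leq\rho\}.
\]
For $X\subseteq H\times\bZ^\Phi$ and $b\in\bZ^\Phi$, we denote by $X_b=\{h\in H : (h,b)\in X\}$ the {\bf slice} of $X$ at $b$.

\begin{prop}[Approximation] \label{prop:approx}
Let $F$ be a non-empty finite subset of a fibre $C$. Then there exist $\Theta\subseteq E$ and $b\in\bZ^\Phi$ such that
\[
F\ \subseteq\ (\Theta+P)_b\ \subseteq\ C.
\]
\end{prop}

\begin{proof}
Define $b$ by $b_\varphi=-\min_{p\in F}\varphi(p)$. For $p\in F$, let $\theta(p)=(h_0,b_0)$ be the unique element of $E$ with $h_0\in p+DH$ and $\Phi(h_0)+b_0=\min(\Phi(p)+b,\rho)$, the minimum being taken in each coordinate. Then $(h,b)\in\theta(p)+P$ if and only if
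\begin{equation} \label{eq:slice}
h\in p+DH\qquad\text{and}\qquad \varphi(h)+b_\varphi\geq\min(\varphi(p)+b_\varphi,\rho)\quad\text{for all }\varphi\in\Phi.
\end{equation}
We set $\Theta=\theta(F)$. Since $h=p$ satisfies \eqref{eq:slice}, the first inclusion holds.

For the second, let $h$ satisfy \eqref{eq:slice} for some $p\in F$. If $\varphi\in\Phi$ and $\varphi(h)<\varphi(p)$, then necessarily $\varphi(h)+b_\varphi\geq\rho$. A point $q\in F$ at which $\varphi$ is minimal therefore satisfies $\varphi(q)=-b_\varphi\leq\varphi(h)-\rho$. Proposition~\ref{prop:periodic} gives $h\in C$.
\end{proof}

\begin{cor} \label{cor:bounded}
Let $R$ be a stably coherent ring, let $f_1,\ldots,f_n\in R[H]$, and let $\mathcal K$ be the kernel of
\[
\alpha\colon R[H]^n\la R[G],\qquad (u_1,\ldots,u_n)\longmapsto\psi(u_1f_1+\cdots+u_nf_n).
\]
There exist finitely many non-zero elements $v_i\in\mathcal K$ such that, for every fibre $C$, each element of $\mathcal K$ supported in $C$ is an $R$-linear combination of translates $x^hv_i$ which are supported in $C$.
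\end{cor}

\begin{proof}
Fix $\Theta\subseteq E$ and put $X=\Theta+P$. Let $S\subseteq H$ be the union of the supports of the $f_j$, and let $X'\subseteq G\times\bZ^\Phi$ be the image of $X+(S\times\{0\})$ under $\psi\times{\rm id}$. Both $X$ and $X'$ are finitely generated $P$-sets. Hence $\bZ[X]$ and $\bZ[X']$ are finitely presented modules over the noetherian ring $\bZ[P]$, and by base change $R[X]$ and $R[X']$ are finitely presented over $R[P]$. The ring $R[P]$ is coherent, being a localisation of a polynomial ring over $R$.

The formula for $\alpha$ defines an $R[P]$-linear map $R[X]^n\to R[X']$ which preserves the grading by $\bZ^\Phi$. Its kernel is
\[
\bigoplus_{b\in\bZ^\Phi}\big(\mathcal K\cap R[X_b]^n\big),
\]
and by coherence it is generated by finitely many non-zero homogeneous elements $v_i\in\mathcal K\cap R[X_{b_i}]^n$. An element of degree $b$ of the kernel is then an $R$-linear combination of products of the $v_i$ with monomials of exponent $(h,b-b_i)\in P$. Such a product is the translate $x^hv_i$ placed in degree $b$. It lies in $R[X]^n$, so $x^hv_i$ is supported in $X_b$.

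We take the $v_i$ obtained from the finitely many subsets $\Theta\subseteq E$. Given a non-zero element of $\mathcal K$ supported in $C$, it remains to apply Proposition~\ref{prop:approx} to its support.
\end{proof}

\subsection{The classification}

We now drop the standing assumptions on $M$ and put the results together.

\begin{thm} \label{thm:main}
Let $M$ be a monoid with group of differences $G$. The following are equivalent:
\begin{enumerate}[(a)]
\item The ring $R[M]$ is coherent for every stably coherent ring $R$.
\item The ring $V[M]$ is stably coherent for every valuation ring $V$ with finitely generated value group.
\item For every subset $Z$ of a finitely generated subgroup of $G$, the ideal $M\cap(Z+M)$ is finitely generated.
\item The monoid $M$ is finitely aligned, and for every sequence $h_1,h_2,\ldots$ in a finitely generated subgroup of $G$ there exist $i<j$ with $I_{h_j}\subseteq I_{h_i}$.
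\item The monoid $M$ is finitely aligned and has test sets.
\end{enumerate}
\end{thm}

\begin{proof}
We show (a) $\Rightarrow$ (b) $\Rightarrow$ (e) $\Rightarrow$ (a) and (e) $\Rightarrow$ (d) $\Rightarrow$ (c) $\Rightarrow$ (e). The implication (a) $\Rightarrow$ (b) holds because polynomial rings over valuation rings are stably coherent. The implications (b) $\Rightarrow$ (e) and (c) $\Rightarrow$ (e) are Propositions~\ref{prop:valuative} and~\ref{prop:ideals-to-test}.

\smallskip
(e) $\Rightarrow$ (a): Let $f_1,\ldots,f_n\in R[M]$. We have to show that their module of syzygies is finitely generated. Choose a lattice $\psi\colon H\to G$ whose image contains their supports, lift them to $R[H]$, and let $\mathcal K$ and $v_i$ be as in Corollary~\ref{cor:bounded}. Let $S_i$ be the support of $v_i$, and let $Y_i$ be a finite generating set of $(M:S_i)$. The finitely many elements
\begin{equation} \label{eq:generators}
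x^y\,\psi(v_i)\qquad(y\in Y_i)
\end{equation}
lie in $R[M]^n$ and are syzygies. We claim that they generate all syzygies.

The ring $R[M]$ is graded by $G/\psi(H)$, and the $f_j$ have degree zero. It is therefore enough to treat a homogeneous syzygy. It has the form $x^g\psi(v)$ with $g\in G$ and with $v\in R[H]^n$ supported in $C_g$, and then $v\in\mathcal K$. By Corollary~\ref{cor:bounded}, we may assume that $v=x^hv_i$ with $h+S_i\subseteq C_g$. This inclusion says that $g+h\in(M:S_i)=Y_i+M$. So $x^g\psi(v)$ is a multiple of one of the elements \eqref{eq:generators} by a monomial of $R[M]$.

\smallskip
(e) $\Rightarrow$ (d): Lift the sequence to a lattice $H\to G$, and let $\Phi,D,\rho$ be as in Proposition~\ref{prop:periodic}. Passing to a subsequence, we may assume that the $h_j$ are congruent modulo $DH$, and that for each $\varphi\in\Phi$ the sequence $\varphi(h_j)$ is constant or strictly monotone. Choose $i$ such that $\varphi(h_i)\geq\rho$ for those $\varphi$ for which it is strictly increasing, and let $j>i$. If $g\in I_{h_j}$, then $0,h_j\in C_g$. Proposition~\ref{prop:periodic} applies with $p=h_j$, $h=h_i$, and $q=0$, and it shows that $g\in I_{h_i}$.

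\smallskip
(d) $\Rightarrow$ (c): By \eqref{eq:ideals}, it suffices to show that $\bigcup_{z\in Z}I_{-z}$ is the union of finitely many of its terms. Otherwise we could choose $z_1,z_2,\ldots\in Z$ with $I_{-z_j}\not\subseteq\bigcup_{i<j}I_{-z_i}$ for all $j$, contrary to (d).
\end{proof}

\begin{cor} \label{cor:fg}
If $M$ preserves coherence, then $M\cap H$ is finitely generated for every finitely generated subgroup $H\subseteq G$. In particular, a submonoid of $\bZ^r$ preserves coherence if and only if it is finitely generated.
\end{cor}

\begin{proof}
Let $Z$ be an ideal of $Q=M\cap H$. By condition (c), we have $Z+M=Y+M$ for a finite set $Y\subseteq Z$, and intersecting with $H$ gives $Z=Y+Q$. Thus $Q$ satisfies the ascending chain condition on ideals. Let $a_1,\ldots,a_n$ generate the ideal $Q\setminus Q^\times$. By the chain condition, every element of $Q$ becomes a unit after we subtract the $a_i$ finitely many times. Finally, the group $Q^\times\subseteq H$ is finitely generated.
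\end{proof}

\section{Saturated monoids and examples}
\label{s:examples}

In this last section we make the criterion explicit for saturated monoids and for monoids of rank one, and we compare it with the conditions recalled in the introduction.

\subsection{Valuative localisations}

The monoid $M$ is {\bf saturated} if $ng\in M$ with $g\in G$ and $n\geq1$ implies $g\in M$. A monoid $W$ is {\bf valuative} if $W\cup(-W)=W^\gp$. It is then saturated, and $W^\gp/W^\times$ is a totally ordered group, whose rank we call the {\bf rational rank} of $W$. An ideal $\fp\subseteq M$ is {\bf prime} if its complement is a submonoid. The {\bf localisation} of $M$ at $\fp$ is
\[
M_\fp=\{a-b : a\in M,\ b\in M\setminus\fp\}=\{g\in G : I_g\not\subseteq\fp\}.
\]

We need two lemmas. The first is the monoid form of Zafrullah's theorem that an integrally closed finite conductor domain is a Pr\"ufer $v$-multiplication domain \cite{Zafrullah}.

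\begin{lem} \label{lem:essential}
Let $M$ be saturated and finitely aligned, and let $\Sigma$ be the set of primes $\fp$ for which $M_\fp$ is valuative. Then $M=\bigcap_{\fp\in\Sigma}M_\fp$. Moreover, $\Sigma$ is compact as a subspace of $\{0,1\}^M$, and for each $g\in G$ the set $\{\fp\in\Sigma : g\in M_\fp\}$ is open and closed.
\end{lem}

\begin{proof}
The primes form a closed subset of $\{0,1\}^M$. On it, the condition $I_g\not\subseteq\fp$ is open and closed because $I_g$ is finitely generated. A prime belongs to $\Sigma$ if and only if it contains none of the ideals $J_h=I_h\cup I_{-h}$ with $h\in G$. This proves the second assertion.

Suppose that $u\in G$ satisfies $u+J_h\subseteq M$. As $I_{-h}=I_h+h$, we get $u+I_h\subseteq I_h$. If $y_1,\ldots,y_n$ generate $I_h$, then $u+y_i\in y_{\sigma(i)}+M$ for a self-map $\sigma$ of $\{1,\ldots,n\}$. Summing along a cycle of $\sigma$, we see that a positive multiple of $u$ lies in $M$, and hence $u\in M$. By induction, $u+J\subseteq M$ implies $u\in M$ for every ideal of the form $J=J_{h_1}+\cdots+J_{h_k}$.

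Let now $u\in G\setminus M$. Then $I_u$ contains no ideal $J$ of this form. These ideals are finitely generated, so by Zorn's lemma there is an ideal $\fp\supseteq I_u$ which is maximal among those containing none of them. It is proper, since $J_0=M$. If $a,b\in M\setminus\fp$, then $\fp\cup(a+M)\supseteq J$ and $\fp\cup(b+M)\supseteq J'$ for two such ideals, so $\fp\cup(a+b+M)\supseteq J+J'$ and $a+b\notin\fp$. Thus $\fp$ is prime, $\fp\in\Sigma$, and $u\notin M_\fp$.
\end{proof}

The second lemma says that for saturated monoids, Step~1 in the proof of Proposition~\ref{prop:valuative} works over any ring.

\begin{lem} \label{lem:markov}
Let $N$ be a saturated monoid such that $R[N]$ is coherent for some non-zero ring $R$, and let $H\simeq\bZ^r$ be a subgroup of $N^\gp$. Then there is a finite set $S\subseteq H$ such that any two elements of $N$ which are congruent modulo $H$ are joined by a path in $N$ with steps in $S$.
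\end{lem}

\begin{proof}
Let $\fb$ be the kernel of $R[N]\to R[N^\gp/H]$. It is spanned by the binomials $x^{g+h}-x^g$ with $h\in H$ and $g,g+h\in N$. Choose $t\in N$ with $t+B_1\subseteq N$, and let $\fa\subseteq\fb$ be generated by the $x^{t+s}-x^t$ with $s\in B_1$.

Given $g$ and $h$ as above, choose $n\geq1$ with $h\in B_n$, and let $h_j=\lfloor jh/n\rfloor$ for $0\leq j\leq n$, rounded in each coordinate. Then $h_{j+1}-h_j\in B_1$, and $nh_j-jh$ is a sum of $n$ elements of $B_1$. Therefore
\[
n(g+t+h_j)=(n-j)g+j(g+h)+(nt+nh_j-jh)\in N,
\]
and $g+t+h_j\in N$ since $N$ is saturated. It follows that
\[
x^{2t}(x^{g+h}-x^g)=\sum_{j=0}^{n-1}x^{g+t+h_j}\,(x^{t+h_{j+1}-h_j}-x^t)\in\fa.
\]
As $x^{2t}$ is a unit in $R[N^\gp/H]$, we obtain $\fb=(\fa:x^{2t})$. So $\fb$ is generated by finitely many binomials $x^{b_i}-x^{a_i}$. Since $R\neq0$, the pairs $(a_i,b_i)$ generate congruence modulo $H$ on $N$, and we take $S=\{\pm(b_i-a_i)\}$.
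\end{proof}

\begin{thm} \label{thm:saturated}
Let $M$ be a saturated monoid. The following are equivalent:
\begin{enumerate}[(a)]
\item The monoid $M$ preserves coherence.
\item The ring $R[M\times M]$ is coherent for some non-zero ring $R$.
\item The monoid $M$ is finitely aligned, and every valuative localisation of $M$ has rational rank at most one.
\end{enumerate}
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b): The ring $\bZ[M]$ is stably coherent, and hence $\bZ[M][M]=\bZ[M\times M]$ is coherent.

\smallskip
(b) $\Rightarrow$ (c): By Lemma~\ref{lem:aligned}, the ideals $I_{(h,0)}=I_h\times M$ of $M\times M$ are finitely generated, so $M$ is finitely aligned. Suppose that $W=M_\fp$ is valuative of rational rank at least two. Choose a subgroup $H\simeq\bZ^2$ of $G$ with $H\cap W^\times=0$. It is totally ordered, with $H\cap W$ as its set of non-negative elements. The ring $R[W\times W]$ is a localisation of $R[M\times M]$, and so it is coherent. We apply Lemma~\ref{lem:markov} to $W\times W$ and the subgroup $\{(u,-u) : u\in H\}$. For $h>0$ in $H$, the elements of $W\times W$ congruent to $(0,h)$ are the $(u,h-u)$ with $u\in H$ and $0\leq u\leq h$. Hence there is a finite set $S\subseteq H$ such that, for every $h>0$, there is a path from $0$ to $h$ inside the interval $[0,h]$ with steps in $S$.

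If $H$ has no least positive element, this fails for any $h>0$ which is smaller than all positive elements of $S$. If $e$ is the least positive element, then $\bZ e$ is a convex subgroup, and $H=\bZ f\oplus\bZ e$ with $f>ne$ for all $n$. For $h=f-ne$ we have
\[
[0,h]=\{ie : i\geq0\}\cup\{f-je : j\geq n\}.
\]
A path from $0$ to $h$ in this set has a step $f-ke$ with $k\geq n$. For large $n$ no such element lies in $S$, a contradiction.

\smallskip
(c) $\Rightarrow$ (a): We verify condition (d) of Theorem~\ref{thm:main}. Let $H\subseteq G$ be a finitely generated subgroup, and let $\Sigma$ be as in Lemma~\ref{lem:essential}. For $\fp\in\Sigma$, the image of $H$ in $G/M_\fp^\times$ is zero or infinite cyclic. Thus $H\cap M_\fp=\{h\in H : \varphi_\fp(h)\geq0\}$ for a unique homomorphism $\varphi_\fp\colon H\to\bZ$ which is zero or surjective.

The map $\fp\mapsto\varphi_\fp$ is locally constant. Indeed, choose a finite set which generates $\ker\varphi_\fp$ as a monoid and, if $\varphi_\fp\neq0$, an element $e$ with $\varphi_\fp(e)=1$. The primes $\fp'\in\Sigma$ for which $M_{\fp'}$ contains this finite set (and does not contain $-e$) form a neighbourhood of $\fp$, and they satisfy $\varphi_{\fp'}=\varphi_\fp$. By compactness, only finitely many homomorphisms $\varphi_\fp$ occur.

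Given a sequence $h_1,h_2,\ldots$ in $H$, Dickson's lemma now provides $i<j$ such that
\[
\min(\varphi_\fp(h_i),0)\geq\min(\varphi_\fp(h_j),0)\qquad\text{for all }\fp\in\Sigma.
\]
For each $\fp\in\Sigma$ we therefore have $h_i\in M_\fp$ or $h_i-h_j\in M_\fp$. If $g\in I_{h_j}$, then $g+h_i\in M_\fp$ in both cases, and Lemma~\ref{lem:essential} shows that $g\in I_{h_i}$.
\end{proof}

\begin{ex} \label{ex:valuative}
A valuative monoid $W$ is finitely aligned, as its principal ideals are totally ordered. By Theorem~\ref{thm:saturated}, it preserves coherence if and only if its rational rank is at most one. Thus $\bQ_{\geq0}$ does, while $(\bZ+\bZ\sqrt2)_{\geq0}$ and the lexicographic cone in $\bZ^2$ do not. In the last two cases, $W\times W$ is a finitely aligned monoid whose algebra is not coherent over any non-zero ring.
\end{ex}

\subsection{Fixed coefficient rings}

For some monoids, the chain condition in Theorem~\ref{thm:main}(d) is automatic. The coherence of $R[M]$ is then decided by the monomial ideals.

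\begin{cor} \label{cor:fixed}
Let $R$ be a non-zero stably coherent ring. Suppose that one of the following holds:
\begin{enumerate}[(1)]
\item We have $M=\{g\in G : \varphi_\lambda(g)\geq0\text{ for all }\lambda\}$ for a family of homomorphisms $\varphi_\lambda\colon G\to\bQ$, all but finitely many of which vanish on any given element. This is the case for Krull monoids.
\item The monoid $M$ has rank one.
\end{enumerate}
Then $R[M]$ is coherent if and only if $M$ is finitely aligned.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:aligned} and Theorem~\ref{thm:main}, it is enough to show that for every sequence $h_1,h_2,\ldots$ in a finitely generated subgroup $H\subseteq G$ there exist $i<j$ with $I_{h_j}\subseteq I_{h_i}$.

(1): Only finitely many $\varphi_\lambda$ are non-zero on $H$, and after rescaling they take integer values there. The ideal $I_h$ is defined by the inequalities $\varphi_\lambda(g)\geq\max(-\varphi_\lambda(h),0)$, so the claim follows from Dickson's lemma.

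(2): Let $u\in M$ have infinite order. We may assume that $u\in H$, so that $\bZ u$ has finite index in $H$. Passing to a subsequence, we may write $h_j=h+n_ju$, where the integers $n_j$ are either non-increasing or tend to $+\infty$. In the first case $h_1-h_2\in M$, and hence $I_{h_2}\subseteq I_{h_1}$. In the second case, write $h=b-a$ with $a,b\in M$, and choose $k\geq1$ and $l\in\bZ$ with $ka=lu$. Then $h+lu=b+(k-1)a\in M$, and so $I_{h_j}=M$ as soon as $n_j\geq l$.
\end{proof}

We end with a monoid which preserves coherence, but to which the argument by flat unions does not apply.

\begin{ex} \label{ex:notflat}
Let $M$ be the monoid of finitely supported families $(y_i,u_i,v_i)_{i\in\bZ}$ of elements of $\bN$ such that
\[
u_i+v_i=y_i+y_{i+1}\qquad\text{for all }i\in\bZ.
\]
It satisfies condition (1) of Corollary~\ref{cor:fixed}. Call an \emph{atom at $j$} any of the four elements with $y_j=1$ and $y_i=0$ for $i\neq j$. Its non-zero coordinates are $y_j$, one of $u_{j-1},v_{j-1}$, and one of $u_j,v_j$. Atoms are irreducible, and every element with $y_j>0$ is divisible by an atom at $j$.

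The monoid $M$ is finitely aligned. Indeed, let $h\in G$ be supported on the indices $|i|\leq n$. If $g\in I_h$ has $y_j>0$ for some $|j|>n+1$, then we can subtract an atom at $j$ and stay in $I_h$. So $I_h$ is generated by its intersection with the submonoid generated by the atoms at $|j|\leq n+1$. This intersection is an ideal in a finitely generated monoid, and hence is finitely generated. By Corollary~\ref{cor:fixed}, the monoid $M$ preserves coherence.

On the other hand, let $k$ be a field and let $Q\subseteq M$ be a submonoid such that $k[Q]\to k[M]$ is flat. Suppose that $Q$ contains the four atoms at $j$. Two of them, $a$ and $b$, differ by the element $h=b-a$ whose non-zero coordinates are $u_j=1$ and $v_j=-1$. By flatness, the ideal $(x^a:x^b)=k[I_h]$ is extended from the corresponding ideal of $k[Q]$, so $I_h$ is generated by elements of $Q$. This ideal is defined by $v_j\geq1$. It contains two of the atoms at $j+1$, which must therefore lie in $Q$. The same argument with $-h$ gives the other two. By induction, $Q$ contains all atoms at all $i\geq j$, so it is not finitely generated. Hence $M$ is not a directed union of finitely generated submonoids whose algebras are flat over one another.
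\end{ex}

\begin{thebibliography}{AHLS24}

\bibitem[AHLS24]{AHLS}
P.~Achinger, K.~H\"ubner, M.~Lara, and J.~Stix, \emph{Logarithmic geometry beyond fs}, arXiv:2411.13662.

\bibitem[Asg26]{Asgharzadeh}
M.~Asgharzadeh, \emph{Regular models for $F$-coherent rings}, arXiv:2611.30705.

\bibitem[ES96]{ES}
D.~Eisenbud and B.~Sturmfels, \emph{Binomial ideals}, Duke Math. J. \textbf{84} (1996), 1--45.

\bibitem[Gil84]{Gilmer}
R.~Gilmer, \emph{Commutative semigroup rings}, Chicago Lectures in Mathematics, University of Chicago Press, 1984.

\bibitem[Gla87]{Glaz87}
S.~Glaz, \emph{On the weak dimension of coherent group rings}, Comm. Algebra \textbf{15} (1987), 1841--1858.

\bibitem[Gla89]{Glaz}
S.~Glaz, \emph{Commutative coherent rings}, Lecture Notes in Mathematics 1371, Springer, 1989.

\bibitem[GS12]{GS}
S.~Glaz and R.~Schwarz, \emph{Finiteness and homological conditions in commutative group rings}, in: Progress in Commutative Algebra 2, De Gruyter, 2012.

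\bibitem[Mac01]{Maclagan}
D.~Maclagan, \emph{Antichains of monomial ideals are finite}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1609--1615.

\bibitem[Mil20]{Miller}
E.~Miller, \emph{Essential graded algebra over polynomial rings with real exponents}, arXiv:2008.03819.

\bibitem[NS16]{NS}
R.~Nagpal and A.~Snowden, \emph{Gr\"obner coherent rings and modules}, arXiv:1606.03429.

\bibitem[Sik04]{Sikora}
A.~S.~Sikora, \emph{Topology on the spaces of orderings of groups}, Bull. London Math. Soc. \textbf{36} (2004), 519--526.

\bibitem[Sou70]{Soublin}
J.-P.~Soublin, \emph{Anneaux et modules coh\'erents}, J. Algebra \textbf{15} (1970), 455--472.

\bibitem[Stu96]{Sturmfels}
B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, American Mathematical Society, 1996.

\bibitem[TV18]{TV}
M.~Talpo and A.~Vistoli, \emph{Infinite root stacks and quasi-coherent sheaves on logarithmic schemes}, Proc. London Math. Soc. \textbf{116} (2018), 1187--1243.

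\bibitem[Yen21]{Yengui}
I.~Yengui, \emph{A counterexample to the Gr\"obner ring conjecture}, J. Algebra \textbf{586} (2021), 526--536.

\bibitem[Zaf78]{Zafrullah}
M.~Zafrullah, \emph{On finite conductor domains}, Manuscripta Math. \textbf{24} (1978), 191--204.

\end{thebibliography}

\end{document}
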